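\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Rat}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathrm A}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}

\begin{document}

\title[The Griffin--Ono--Warnaar identities]
{A short proof of the Rogers--Ramanujan identities of Griffin, Ono and Warnaar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Ono and Warnaar proved that, for $a\in\{1,2\}$ and $m,n\geq1$,
the Hall--Littlewood series
\[
\sum_{\la_1\leq m} q^{a\abs{\la}}P_{2\la}(1,q,q^2,\dots;q^n)
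\]
is a product of theta functions. We give one short proof of all these
identities, with both forms of each product, and of Warnaar's extension
in which $q^n$ becomes a free parameter. The main step is to compute a
single determinant of order $m+1$ in two ways. No Bailey lemma, bounded
Littlewood identity, character formula or higher-rank Macdonald identity
is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Write $(a;q)_\infty:=\prod_{j\geq0}(1-aq^j)$ and
$(q)_\infty:=(q;q)_\infty$, and let
\[
\theta(a;q):=(a;q)_\infty(q/a;q)_\infty,\qquad
\theta(a,b;q):=\theta(a;q)\theta(b;q).
\]
In this notation the Rogers--Ramanujan (RR) identities \cite{Rogers} read
\begin{equation}\label{RR}
\sum_{r=0}^\infty\frac{q^{r(r+\sigma)}}{(1-q)\cdots(1-q^r)}
=\frac{(q^5;q^5)_\infty}{(q)_\infty}\,\theta(q^{2-\sigma};q^5)
\qquad(\sigma=0,1).
\end{equation}
Andrews \cite{Andrews} extended them to all odd moduli. Forty years
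later Griffin, Ono and Warnaar \cite{GOW} found doubly-infinite families
of such identities, whose products are specialized characters of affine
Lie algebras. Their sums are built from the Hall--Littlewood polynomials
$P_\la(x;t)$. Throughout this paper $m$ is a fixed positive integer, and
for $\sigma=0,1$ we put
\[
R_\sigma(t):=\sum_{\substack{\la\\ \la_1\leq m}}
q^{(\sigma+1)\abs{\la}}P_{2\la}(1,q,q^2,\dots;t).
\]
Here $\la=(\la_1,\la_2,\dots)$ is a partition, $\abs{\la}$ is the sum of
its parts, and $2\la:=(2\la_1,2\la_2,\dots)$. We regard $R_\sigma(t)$ as a
formal power series in $q$ whose coefficients are polynomials in $t$.
Our purpose is to give a simple proof of the following three results,
which are Theorems~1.1--1.3 of \cite{GOW}.

\begin{theorem}[$\A_{2n}^{(2)}$ identities]\label{ThmA}
Let $n\geq1$, $\kappa:=2m+2n+1$ and $p:=q^\kappa$. Then
\begin{subequations}
\begin{align}\label{EqAa}
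R_0(q^{2n-1})
&=\frac{(p;p)_\infty^n}{(q)_\infty^n}\prod_{i=1}^n\theta(q^{i+m};p)
\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j-1};p)\\
&=\frac{(p;p)_\infty^m}{(q)_\infty^m}\prod_{i=1}^m\theta(q^{i+1};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j+1};p),\notag\\
\label{EqAb}
R_1(q^{2n-1})
&=\frac{(p;p)_\infty^n}{(q)_\infty^n}\prod_{i=1}^n\theta(q^{i};p)
\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j};p)\\
&=\frac{(p;p)_\infty^m}{(q)_\infty^m}\prod_{i=1}^m\theta(q^{i};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j};p).\notag
\end{align}
\end{subequations}
\end{theorem}

\begin{theorem}[$\C_n^{(1)}$ identities]\label{ThmC}
Let $n\geq1$, $\kappa:=2m+2n+2$ and $p:=q^\kappa$. Then
\begin{align}\label{EqC}
R_0(q^{2n})
&=\frac{(q^2;q^2)_\infty(q^{\kappa/2};q^{\kappa/2})_\infty
(p;p)_\infty^{n-1}}{(q)_\infty^{n+1}}
\prod_{i=1}^n\theta(q^i;q^{\kappa/2})
\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j};p)\\
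&=\frac{(p;p)_\infty^m}{(q)_\infty^m}\prod_{i=1}^m\theta(q^{i+1};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j+1};p).\notag
\end{align}
\end{theorem}

\begin{theorem}[$\D_{n+1}^{(2)}$ identities]\label{ThmD}
Let $n\geq2$, $\kappa:=2m+2n$ and $p:=q^\kappa$. Then
\begin{align}\label{EqD}
R_1(q^{2n-2})
&=\frac{(p;p)_\infty^n}{(q^2;q^2)_\infty(q)_\infty^{n-1}}
\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j-1};p)\\
&=\frac{(p;p)_\infty^m}{(q)_\infty^m}\prod_{i=1}^m\theta(q^{i};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j};p).\notag
\end{align}
\end{theorem}

The case $m=n=1$ of Theorem~\ref{ThmA} is \eqref{RR}. The proof in
\cite{GOW} starts from a $\C_n$ Rogers--Selberg identity, which Bartlett
and Warnaar \cite{BW} had derived from the $\C_n$ Bailey lemma. The four
identities are then treated one at a time, using delicate limits of
multiple series and three different Macdonald identities
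\cite{Macdonald72}. Rains and Warnaar \cite{RW} later replaced the Bailey
lemma by the theory of Macdonald--Koornwinder polynomials.

Recently Warnaar \cite[Theorem~1.5]{Warnaar} discovered that the second
product in each identity does not require $t$ to be a power of $q$.

\begin{theorem}[$q,t$-RR identities]\label{Thmqt}
Let $\sigma\in\{0,1\}$ and $p:=tq^{2m+2}$. Then $R_\sigma(t)=\Pi_\sigma(p)$,
where
\[
\Pi_\sigma(p):=\frac{(p;p)_\infty^m}{(q)_\infty^m}
\prod_{i=1}^m\theta(q^{i+1-\sigma};p)
\prod_{1\leq i<j\leq m}\theta(q^{j-i},q^{i+j+1-\sigma};p).
\]
\end{theorem}

He proved this by an analytic argument from the cases in which $t$ is a
power of $q$. He also showed that it follows by specializing a
conjectural affine Jacobi--Trudi formula for the $\C_n$ Hall--Littlewood
polynomials of rectangular shape. Fischer, Gangl, Guti\'errez and Kumari
\cite[Corollary~1.4]{FGGK} have since proved that conjecture. Their result,
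combined with Stembridge's bounded Littlewood identity
\cite[Theorem~1.2]{Stembridge}, amounts to the following formula. Let $e_r$
be the elementary symmetric functions in $x=(x_1,x_2,\dots)$, with $e_r=0$
for $r<0$, and set $f_k:=\sum_{r\geq0}e_re_{r+k}$ for $k\in\Z$.

\begin{theorem}[Determinant formula]\label{ThmDet}
With $K:=2m+2$ we have
\begin{equation}\label{EqDet}
\sum_{\substack{\la\\ \la_1\leq m}}P_{2\la}(x;t)
=\det_{1\leq i,j\leq m}\bigg(\sum_{r\in\Z}t^{(m+1)r^2+ir}
\big(f_{Kr+i-j}-f_{Kr+i+j}\big)\bigg).
\end{equation}
\end{theorem}

This is the most direct route to Theorems~\ref{ThmA}--\ref{ThmD} that we
know of in the literature, and it is the one closest to ours. It reaches
\eqref{EqDet} in four stages. Stembridge's identity turns the sum into a
$\C_n$ Hall--Littlewood polynomial. That polynomial is written as a
determinant whose order is the number of variables. The determinant is
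expanded in symplectic characters by an analysis of the orientations of
a graph. Finally, the expansion is resummed using the symplectic dual
Jacobi--Trudi identity. Yao \cite{Yao}, in her work on coloured
partitions, also obtains determinants for these sums, and she too starts
from Stembridge's identity.

We dispense with all four stages. Both sides of \eqref{EqDet} have degree
at most $2m$ in each variable, and such a symmetric function is
determined by its image under a certain homomorphism $\varphi$. This
homomorphism annihilates $P_{2\la}$ when $\la_1>m$, so the bound on $\la$
can be dropped and the left side becomes a product. The image of the
right side satisfies the same first-order recurrence as this product, by
column operations.

\begin{remarks}
(1) The results we quote are the Jacobi triple product identity,
Liouville's theorem, and three textbook facts about $P_\la$ which are
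listed in Section~\ref{SecHL}. Everything else is proved here. This
includes the equality of the two products in each of
Theorems~\ref{ThmA}--\ref{ThmD}, for which \cite{GOW} gives no details.

\noindent
(2) None of the five theorems is new. Our main contribution is the proof
of Theorem~\ref{ThmDet}. The idea of specializing such a determinant to
obtain Theorem~\ref{Thmqt} is Warnaar's \cite[\S5.1]{Warnaar}.
Other precedents are credited where they arise.

\noindent
(3) The paper \cite{GOW} also contains a limiting identity for
$\A_{n-1}^{(1)}$ and results on singular values. These have separate
proofs, which we do not revisit.
\end{remarks}

\begin{example}
Take $m=1$, $t=q$ and $x_i=q^{i-1/2}$. The triple product identity gives
$f_k=q^{k^2/2}/(q)_\infty$, and so the right side of \eqref{EqDet} is
\[
\frac1{(q)_\infty}\sum_{r\in\Z}\big(q^{10r^2+r}-q^{10r^2+9r+2}\big)
=\frac1{(q)_\infty}\sum_{s\in\Z}(-1)^sq^{s(5s-1)/2}.
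\]
A second use of the triple product gives the product in \eqref{RR} for
$\sigma=0$.
\end{example}

Section~\ref{SecHL} introduces $\varphi$, and Section~\ref{SecDet}
contains the proof of Theorem~\ref{ThmDet}. In Section~\ref{SecTheta} we
prove two elementary lemmas on theta functions, and in
Section~\ref{SecPf} we deduce Theorems~\ref{ThmA}--\ref{Thmqt}.

\section{The Hall--Littlewood polynomials}\label{SecHL}

We work with symmetric functions in $x=(x_1,x_2,\dots)$ over $\Rat(t)$,
and infinite sums are understood degree by degree. As in
\cite{Macdonald95}, $m_\la$, $e_\la$ and $p_r$ are the monomial,
elementary and power sum symmetric functions, $\la'$ is the conjugate of
$\la$, and $l(\la)$ is the number of its parts. We put
\[
E(y):=\sum_{r\geq0}e_ry^r=\prod_{i\geq1}(1+x_iy)
=\exp\bigg(\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\,p_ry^r\bigg).
\]
We need the following properties of $P_\la=P_\la(x;t)$.

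\smallskip\noindent
(i) \emph{Triangularity} \cite[III.2]{Macdonald95}. The function $P_\la$
is $m_\la$ plus a $\Z[t]$-linear combination of the $m_\mu$ with $\mu<\la$
in the dominance order, and $P_\la(x;1)=m_\la$.

\smallskip\noindent
(ii) \emph{The Cauchy identity} \cite[III, (4.4)]{Macdonald95}. There are
nonzero polynomials $b_\la(t)$ such that
\begin{equation}\label{Cauchy}
\sum_\la b_\la(t)P_\la(x;t)P_\la(x';t)
=\prod_{i,j}\frac{1-tx_ix'_j}{1-x_ix'_j}
=\exp\bigg(\sum_{r\geq1}\frac{1-t^r}{r}\,p_r(x)p_r(x')\bigg).
\end{equation}

\noindent
(iii) \emph{The unbounded Littlewood identity}
\cite[III.5, Example~2]{Macdonald95}:
\begin{equation}\label{Littlewood}
\sum_\la P_{2\la}
=\prod_i\frac1{1-x_i^2}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}
=\exp\bigg(\sum_{r\geq1}\frac{(1-t^r)p_r^2+(1+t^r)p_{2r}}{2r}\bigg).
\end{equation}

Let $u=(u_1,\dots,u_{2m})$ be new variables, and define a
degree-preserving $\Rat(t)$-algebra homomorphism $\varphi$ by
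\[
\varphi(p_r):=(-1)^{r-1}\,\frac{p_r(u)}{1-t^r}.
\]
Viewed as a power series in $a$ over $\Rat(t)$, the function
$1/(a;t)_\infty$ has logarithm $\sum_{r\geq1}a^r/(r(1-t^r))$. Therefore
\begin{equation}\label{phiE}
\varphi\big(E(y)\big)=\prod_{k=1}^{2m}\frac1{(u_ky;t)_\infty}.
\end{equation}
Let $V$ be the space of symmetric functions of degree at most $2m$ in
each $x_i$.

\begin{lemma}\label{LemPhi}
The sum $F:=\sum_{\la_1\leq m}P_{2\la}$ is the unique element of $V$ such
that
\begin{equation}\label{phiF}
\varphi(F)=\prod_{1\leq k<l\leq2m}\frac1{(u_ku_l;t)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
In each degree, the $m_\la$ with $\la_1\leq2m$ form a basis of $V$. Both
$P_\la$ and $e_{\la'}$ equal $m_\la$ plus terms lower in the dominance
order. Hence $\{P_\la:\la_1\leq2m\}$ and $\{e_\mu:l(\mu)\leq2m\}$ are also
bases of $V$, and in particular $F\in V$. Applying $\varphi$ to the
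variables $x'$ in \eqref{Cauchy} gives
\[
\sum_\la b_\la(t)\,\varphi(P_\la)\,P_\la(x;t)
=\prod_{k=1}^{2m}E(u_k)=\sum_{l(\mu)\leq2m}m_\mu(u)\,e_\mu(x).
\]
Compare the coefficients of $P_\la(x;t)$. For $\la_1>2m$ we find that
$\varphi(P_\la)=0$. The remaining $\varphi(P_\la)$ are obtained, in each
degree, from the linearly independent polynomials $m_\mu(u)$ by an
invertible matrix. Thus $\varphi$ is injective on $V$. Moreover, by
\eqref{Littlewood},
\[
\varphi(F)=\varphi\bigg(\sum_\la P_{2\la}\bigg)
=\exp\bigg(\sum_{r\geq1}\frac{p_r(u)^2-p_{2r}(u)}{2r(1-t^r)}\bigg)
=\prod_{k<l}\frac1{(u_ku_l;t)_\infty}.\qedhere
\]
\end{proof}

\begin{remark}
The map $\varphi$ is a case of Macdonald's duality
\cite[VI.5]{Macdonald95}, followed by restriction to $2m$ variables.
The use of Cauchy identities to pass between Littlewood-type sums and
integrals is a theme of \cite{Rains,RW}.
\end{remark}

\section{Proof of Theorem~\ref{ThmDet}}\label{SecDet}

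\subsection{The functionals $L_i$}
Recall that $K=2m+2$. For $1\leq i\leq m$ and $k\in\Z$, let
$\chi_i(k):=\pm1$ if $k\equiv\pm i\pmod K$, and $\chi_i(k):=0$ otherwise.
Define linear functionals on Laurent polynomials in $y$ by
\[
L_i(y^k):=\chi_i(k)\,t^{(k^2-i^2)/(2K)}.
\]
For $k=\pm(Kr+i)$ the exponent is the nonnegative integer $(m+1)r^2+ir$.
We apply $L_i$ termwise to power series in other variables whose
coefficients are Laurent polynomials in $y$. Since
$E(y)E(1/y)=\sum_kf_ky^k$ and $f_{-k}=f_k$, the right side of
\eqref{EqDet} is
\begin{equation}\label{EqG}
G:=\det_{1\leq i,j\leq m}L_i\big(y^jE(y)E(1/y)\big).
\end{equation}

The functionals have three properties:
\begin{gather}
L_i(y^j)=\delta_{ij}\quad\text{for }1\leq j\leq m,\label{L1}\\
L_i\big(g(1/y)\big)=-L_i\big(g(y)\big),\label{L2}\\
L_i\big(y^{m+1}g(y)\big)=0\quad\text{if }g(t/y)=g(y).\label{L3}
\end{gather}
The first two are immediate. For the third, note that the integers
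$m+1+k$ and $m+1-k$ have sum $K$, and that their squares differ by $2Kk$.
Hence $L_i(y^{m+1+k})=-t^kL_i(y^{m+1-k})$, which by linearity gives
$L_i(y^{m+1}g(y))=-L_i(y^{m+1}g(t/y))$.

\subsection{A determinant evaluation}
The next lemma is the heart of the proof.

\begin{lemma}\label{LemKey}
Let $w(y):=\prod_{k=1}^{2m}(u_ky;t)_\infty^{-1}(u_k/y;t)_\infty^{-1}$. Then
\[
D(u):=\det_{1\leq i,j\leq m}L_i\big(y^jw(y)\big)
=\prod_{1\leq k<l\leq2m}\frac1{(u_ku_l;t)_\infty}.
\]
\end{lemma}

\begin{proof}
Put $v:=u_1$. To a Laurent polynomial $A(y)$ with coefficients in
$\Rat[u,1/v]$ we attach the column vector
\[
M(A):=\big(L_1(Aw),\dots,L_m(Aw),\,A(1/v)-A(v)\big)^{T}.
\]
The map $M$ is linear. Since $w(1/y)=w(y)$, \eqref{L2} shows that
$M(y^{-k})=-M(y^k)$ and $M(1)=0$. By column operations, the determinant
\[
\Delta:=\det\big(M(A_1),\dots,M(A_{m+1})\big)
\]
is therefore the same for all choices of $A_1,\dots,A_{m+1}$ in which
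$A_j-y^j$ involves only powers $y^k$ with $\abs{k}<j$. We make two such
choices.

First let $A_j=y^j$ for $j\leq m$, and
$A_{m+1}=y^{m+1}\prod_{k=1}^{2m}(1-u_k/y)$. Then
\[
A_{m+1}(y)\,w(y)
=y^{m+1}\prod_{k=1}^{2m}\frac1{(u_ky;t)_\infty(tu_k/y;t)_\infty},
\]
and the last product is invariant under $y\mapsto t/y$. By \eqref{L3},
the first $m$ entries of the last column vanish. Since $A_{m+1}(v)=0$,
we obtain
\[
\Delta=v^{-m-1}\,D(u)\prod_{k=1}^{2m}(1-vu_k).
\]

Next let $A_1=y$, and $A_{j+1}=-v^{-1}y^j(1-vy)(1-v/y)$ for
$1\leq j\leq m$. Now the last row is $(1/v-v,0,\dots,0)$. Multiplying $w$
by $(1-vy)(1-v/y)$ has the effect of replacing $u_1$ by $tu_1$, and so
\[
\Delta=v^{-m-1}(1-v^2)\,D(tu_1,u_2,\dots,u_{2m}).
\]

Comparing the two values, we find that
\[
D(tu_1,u_2,\dots,u_{2m})=D(u)\prod_{k=2}^{2m}(1-u_1u_k).
\]
Thus the power series $D(u)\prod_{k<l}(u_ku_l;t)_\infty$ is invariant
under $u_1\mapsto tu_1$, which means that it does not involve $u_1$. Being
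symmetric in $u$, it is constant. By \eqref{L1}, its value at $u=0$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDet}]
Each entry of the determinant \eqref{EqG} has degree at most $2$ in each
$x_i$, so $G\in V$. By \eqref{phiE} we have $\varphi(G)=D(u)$.
Lemmas~\ref{LemPhi} and~\ref{LemKey} now give $G=F$.
\end{proof}

\begin{remark}
Lemma~\ref{LemKey} is a formal, determinantal version of Gustafson's
$\C_m$ extension of the Askey--Wilson integral \cite{Gustafson}, with two
parameters equal to zero. Integrals of this kind are treated as
determinants by Rains and Spiridonov \cite{RS}. Bordering a matrix of
moments by a row of point values is a classical device from the theory
of orthogonal polynomials \cite[Chapter~II]{Szego}.
\end{remark}

\section{Theta functions}\label{SecTheta}

\subsection{A determinant of theta functions}
For $1\leq i\leq m$, let
\[
\vartheta_i(z):=\sum_{k\in\Z}\chi_i(k)\,p^{(k^2-i^2)/(2K)}z^{-k}.
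\]
The following lemma and its proof are standard; see Rosengren and
Schlosser \cite{RoS}. It is the $\C_m^{(1)}$ Macdonald identity with the
constant left undetermined. We shall get the constant from the trivial
case $t=1$ of Theorem~\ref{Thmqt}.

\begin{lemma}\label{LemTheta}
There is a power series $C(p)$, independent of $z_1,\dots,z_m$, such that
\begin{equation}\label{EqTheta}
\prod_{j=1}^mz_j^{\,j}\cdot\det_{1\leq i,j\leq m}\vartheta_i(z_j)
=C(p)\,(p;p)_\infty^m\prod_{1\leq i<j\leq m}\theta(z_j/z_i;p)
\prod_{1\leq i\leq j\leq m}\theta(z_iz_j;p).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\abs{p}<1$. The substitutions $k\mapsto-k$ and $k\mapsto k+K$ give
\[
\vartheta_i(1/z)=-\vartheta_i(z),\qquad
\vartheta_i(pz)=(pz^2)^{-m-1}\vartheta_i(z).
\]
It follows that $\vartheta_i(z)=0$ when $z^2=1$ or $pz^2=1$, and hence
whenever $z^2\in p^{\Z}$. Regard the left side of \eqref{EqTheta} as a
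function of one variable $z_j$, the others being generic. It vanishes when
$z_j^2\in p^{\Z}$. It also vanishes when $z_j\in z_i^{\pm1}p^{\Z}$ for some
$i\neq j$, because two columns are then proportional. These are exactly the
zeros of the product of theta functions on the right, and the zeros of
that product are simple.

Under $z_j\mapsto pz_j$ the left side is multiplied by
$p^{j-m-1}z_j^{-2m-2}$. So is the product: by
$\theta(pa;p)=-\theta(a;p)/a$, each index $i<j$ contributes $z_j^{-2}$,
each $i>j$ contributes $p^{-1}z_j^{-2}$, and $\theta(z_j^2;p)$ contributes
$p^{-1}z_j^{-4}$. The quotient is thus holomorphic on $\mathbb C^*$ and
invariant under $z_j\mapsto pz_j$. It is therefore bounded, and by
Liouville's theorem it is independent of $z_j$. This holds for every $j$.
Evaluating the quotient at a fixed generic point shows that it is
analytic at $p=0$.
\end{proof}

\subsection{Level-rank duality}\label{SecDual}
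In this subsection $p=q^\kappa$ for an integer $\kappa\geq2m+2$.
For $1\leq a\leq\kappa$, define
\[
\gamma_a:=\frac{(p;p)_\infty}{(q)_\infty}\prod_{b=1}^{a-1}\theta(q^b;p),
\qquad
S_a:=\gamma_a\gamma_{a-2}\gamma_{a-4}\cdots,
\]
where the last factor of $S_a$ is $\gamma_1$ or $\gamma_2$. (The $\gamma_a$
are values of Ruijsenaars' elliptic gamma function \cite{Ruijsenaars}.)
Collecting the factors that belong to each $j$, we find for $2n\leq\kappa$
that
\begin{align}
\gamma_1^n\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j-1};p)
&=S_{2n-1},\label{Sodd}\\
\gamma_1^n\prod_{j=1}^n\theta(q^j;p)
\prod_{1\leq i<j\leq n}\theta(q^{j-i},q^{i+j};p)&=S_{2n}.\label{Seven}
\end{align}
In the same way,
\begin{equation}\label{PiS}
\Pi_0(q^\kappa)=\prod_{j=1}^m\frac{\gamma_{2j+1}}{\theta(q^j;p)}
=\frac{S_{2m+1}}{\gamma_{m+1}},\qquad
\Pi_1(q^\kappa)=S_{2m}.
\end{equation}

\begin{lemma}\label{LemDual}
Let $a$ and $b$ be positive integers with $a+b=\kappa-1$.
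\begin{enumerate}
\item If $\kappa=2h-1$ is odd, then $\gamma_h=1$ and $S_a=S_b$.
\item If $\kappa=2h$ and $a$ are even, then $\gamma_h=1/(q^h;p)_\infty$ and
$S_a=(q;q^2)_\infty S_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
All of these power series have constant term $1$, so it is enough to
compare squares. From $\theta(q^c;p)=\theta(q^{\kappa-c};p)$ and
$\prod_{c=1}^{\kappa-1}\theta(q^c;p)=\gamma_1^{-2}$ we get the reflection
formula
\begin{equation}\label{Reflect}
\gamma_c\,\gamma_{\kappa+1-c}=1\qquad(1\leq c\leq\kappa).
\end{equation}
For $c=h$ it reads $\gamma_h^2=1$ in case (1), and
$\gamma_h^2\,(q^h;p)_\infty^2=1$ in case (2). It also gives
$1/S_b=\gamma_{a+2}\gamma_{a+4}\cdots$, so that $S_a/S_b$ is the product
of all $\gamma_c$ with $1\leq c\leq\kappa$ and $c\equiv a\pmod2$.
In case (1) the reflection $c\mapsto\kappa+1-c$ preserves parity, and so
$(S_a/S_b)^2=1$. In case (2) it reverses parity, and so
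\[
\Big(\frac{S_a}{S_b}\Big)^2=\prod_{j=1}^h\frac{\gamma_{2j}}{\gamma_{2j-1}}
=\prod_{j=1}^h\theta(q^{2j-1};p)=(q;q^2)_\infty^2.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{ThmA}--\ref{Thmqt}}\label{SecPf}

\begin{proof}[Proof of Theorem~\ref{Thmqt}]
Set $x_i=q^{i-(1-\sigma)/2}$ in Theorem~\ref{ThmDet}. Both sides become
power series in $q^{1/2}$ over $\Z[t]$, and by homogeneity the left side
becomes $R_\sigma(t)$. The Jacobi triple product identity
\[
\sum_{k\in\Z}q^{k(k-1)/2}z^k=(q)_\infty(-z;q)_\infty(-q/z;q)_\infty,
\]
with $z=q^{(1+\sigma)/2}y$, gives
\[
(1+\sigma/y)\,E(y)E(1/y)
=\frac1{(q)_\infty}\sum_{k\in\Z}q^{k(k+\sigma)/2}y^k.
\]
We may insert the factor $1+\sigma/y$ inside $L_i$ in \eqref{EqG} without
changing the determinant. Indeed, this adds $\sigma$ times column $j-1$ to
column $j$ for $j\geq2$, and it fixes the first column because
$L_i(E(y)E(1/y))=0$ by \eqref{L2}. With $p=tq^K$ and
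$z_j:=q^{j-\sigma/2}$, the $(i,j)$ entry then becomes
\[
\frac1{(q)_\infty}\sum_{k\in\Z}\chi_i(k)\,t^{(k^2-i^2)/(2K)}
q^{(k-j)(k-j+\sigma)/2}
=\frac{q^{(i^2+j^2-\sigma j)/2}}{(q)_\infty}\,\vartheta_i(z_j).
\]
We take the powers of $q$ out of the rows and columns and apply
Lemma~\ref{LemTheta}. The substitution into \eqref{EqTheta} is legitimate,
since only finitely many terms contribute to each power of $q$. We obtain
\begin{equation}\label{Almost}
R_\sigma(t)=\frac1{(q)_\infty^m}\prod_{j=1}^mz_j^{\,j}\cdot
\det_{1\leq i,j\leq m}\vartheta_i(z_j)=C(p)\,\Pi_\sigma(p).
\end{equation}
Here we have used that $z_j/z_i=q^{j-i}$, and that for fixed $j$ the
products $z_iz_j$ with $1\leq i\leq j$ are the powers $q^{i+j+1-\sigma}$
with $0\leq i<j$.

It remains to find $C(p)$, which does not depend on $\sigma$. Take
$\sigma=1$ and $t=1$. Since $P_\la(x;1)=m_\la(x)$, we have
\[
R_1(1)=\prod_{i\geq1}\big(1+q^{2i}+\dots+q^{2mi}\big)
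=\frac{(q^K;q^K)_\infty}{(q^2;q^2)_\infty}.
\]
On the other hand, \eqref{PiS} and Lemma~\ref{LemDual}~(2), with
$\kappa=K$, give
\[
\Pi_1(q^K)=S_{2m}=(q;q^2)_\infty S_1
=\frac{(q^K;q^K)_\infty}{(q^2;q^2)_\infty}.
\]
By \eqref{Almost} we have $C(q^K)=1$, and so the power series $C$ is
equal to $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmA}--\ref{ThmD}]
In each of the four identities we have $tq^{2m+2}=q^\kappa$, and the second
product is $\Pi_\sigma(q^\kappa)$. It equals the sum by
Theorem~\ref{Thmqt}. We use \eqref{Sodd}, \eqref{Seven} and
Lemma~\ref{LemDual} to check that the first product also has the value
given in \eqref{PiS}. Put $h:=m+n+1$, so that
\[
\prod_{i=1}^n\theta(q^{i+m};p)=\prod_{i=1}^n\theta(q^{h-i};p)
=\frac{\gamma_h}{\gamma_{m+1}}.
\]

In \eqref{EqAa} and \eqref{EqAb} we have $\kappa=2h-1$, and the first
products are respectively
\[
S_{2n-1}\,\frac{\gamma_h}{\gamma_{m+1}}=\frac{S_{2m+1}}{\gamma_{m+1}}
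\qquad\text{and}\qquad S_{2n}=S_{2m}.
\]
In \eqref{EqC} we have $\kappa=2h$. Since
$(q^h;q^h)_\infty=(q^h;p)_\infty(p;p)_\infty$ and
$\theta(q^i;q^h)=\theta(q^i,q^{h-i};p)$, the first product is
\[
\frac{S_{2n}}{(q;q^2)_\infty}\cdot
\frac{(q^h;p)_\infty\,\gamma_h}{\gamma_{m+1}}
=\frac{S_{2m+1}}{\gamma_{m+1}}.
\]
In \eqref{EqD} we have $\kappa=2m+2n$, and the first product is
$(q;q^2)_\infty S_{2n-1}=S_{2m}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
G.~E. Andrews,
\emph{An analytic generalization of the Rogers--Ramanujan identities for
odd moduli}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 4082--4085.

\bibitem{BW}
N.~Bartlett and S.~O. Warnaar,
\emph{Hall--Littlewood polynomials and characters of affine Lie algebras},
Adv. Math. \textbf{285} (2015), 1066--1105.

\bibitem{FGGK}
I.~Fischer, M.~Gangl, \'A.~Guti\'errez and N.~Kumari,
\emph{Character expansions and affine Jacobi--Trudi identities},
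arXiv:2610.08500.

\bibitem{GOW}
M.~J. Griffin, K.~Ono and S.~O. Warnaar,
\emph{A framework of Rogers--Ramanujan identities and their arithmetic
properties}, Duke Math. J. \textbf{165} (2016), 1475--1527;
arXiv:1401.7718.

\bibitem{Gustafson}
R.~A. Gustafson,
\emph{Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and
Lie algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 69--119.

\bibitem{Macdonald72}
I.~G. Macdonald,
\emph{Affine root systems and Dedekind's $\eta$-function},
Invent. Math. \textbf{15} (1972), 91--143.

\bibitem{Macdonald95}
I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{Rains}
E.~M. Rains,
\emph{$\mathrm{BC}_n$-symmetric polynomials},
Transform. Groups \textbf{10} (2005), 63--132.

\bibitem{RS}
E.~M. Rains and V.~P. Spiridonov,
\emph{Determinants of elliptic hypergeometric integrals},
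Funct. Anal. Appl. \textbf{43} (2009), 297--311; arXiv:0712.4253.

\bibitem{RW}
E.~M. Rains and S.~O. Warnaar,
\emph{Bounded Littlewood identities},
Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1317; arXiv:1506.02755.

\bibitem{Rogers}
L.~J. Rogers,
\emph{Second memoir on the expansion of certain infinite products},
Proc. London Math. Soc. \textbf{25} (1894), 318--343.

\bibitem{RoS}
H.~Rosengren and M.~Schlosser,
\emph{Elliptic determinant evaluations and the Macdonald identities for
affine root systems}, Compos. Math. \textbf{142} (2006), 937--961.

\bibitem{Ruijsenaars}
S.~N.~M. Ruijsenaars,
\emph{First order analytic difference equations and integrable quantum
systems}, J. Math. Phys. \textbf{38} (1997), 1069--1146.

\bibitem{Stembridge}
J.~R. Stembridge,
\emph{Hall--Littlewood functions, plane partitions, and the
Rogers--Ramanujan identities},
Trans. Amer. Math. Soc. \textbf{319} (1990), 469--498.

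\bibitem{Szego}
G.~Szeg\H{o},
\emph{Orthogonal polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ., vol.~23, 1975.

\bibitem{Warnaar}
S.~O. Warnaar,
\emph{Affine Jacobi--Trudi identities and $q,t$-Rogers--Ramanujan
identities}, SIGMA \textbf{22} (2026), Paper 062; arXiv:2511.17034.

\bibitem{Yao}
O.~X.~M. Yao,
\emph{A unified proof of eight conjectures of CMPP and KRTW on coloured
partitions}, arXiv:2612.01028.

\end{thebibliography}

\end{document}
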